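\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Snake}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\Err}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\Ball}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\BCap}{\mathrm{BCap}}
\newcommand{\EsC}{\mathrm{Es}}
\newcommand{\Esc}{\mathrm{Esc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Visiting probability and harmonic measure]{Visiting probability and harmonic measure of critical branching random walk with an arbitrary offspring law}
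\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how a critical branching random walk in $\Z^d$, started far away, visits a finite set, for every $d\ge2$ and every critical offspring law. For jumps of finite range we find the asymptotics of the visiting probability, and we prove that the first and last visiting points converge in distribution for all finite sets if and only if an explicit integral of the offspring law diverges. The threshold is at $\mu(i)\asymp i^{-2}\exp(-\sqrt{\log i})$. If the offspring law has a moment of order larger than one, a moment condition on the jumps is enough. This extends Zhu's theorem for $d\geq5$ and finite variance.
\end{abstract}

\section{Introduction}
Discrete potential theory describes how a random walk coming from far away meets a finite set $K\subset\Z^d$. For $d\ge3$, the probability of a visit is asymptotic to the capacity of $K$ times the Green function $g$, and the conditional law of the entrance point converges to the harmonic measure. In the plane the first statement degenerates, but the second survives (see \cite{S76}).

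Zhu \cite{Z16} found the branching analogue in high dimensions. Let $\Snake_x$ be the branching random walk started from one particle at $x$, with offspring law $\mu$ and jump law $\theta$. Let $\tau_K$ and $\xi_K$ be the first and the last vertex, in depth-first order, whose position lies in $K$. Suppose that $d\geq5$, that $\mu$ is critical with finite variance, and that $\theta$ is centered with $\theta(|y|>r)=O(r^{-d})$. Theorem 1.1 of \cite{Z16} states that
\begin{equation}\label{zhu}
\PP(\Snake_x\text{ visits }K)\sim\BCap(K)\,g(x,0)\qquad(x\to\infty),
\end{equation}
where $\BCap(K)>0$ is the branching capacity, and that for $a\in K$ the limits
\begin{equation}\label{hm}
\lim_{x\to\infty}\PP(\Snake_x(\tau_K)=a\mid\Snake_x\text{ visits }K),\quad
\lim_{x\to\infty}\PP(\Snake_x(\xi_K)=a\mid\Snake_x\text{ visits }K)
\end{equation}
exist. They equal $\EsC_K(a)/\BCap(K)$ and $\Esc_K(a)/\BCap(K)$, for two escape probabilities recalled in Section \ref{s-cap}.

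Here we drop the conditions on the variance and on the dimension. Our standing assumptions are:
\begin{itemize}
\item $d\ge2$, and $\mu$ has mean one, with $\mu(1)<1$;
\item $\theta$ has mean zero and a finite covariance matrix $Q$, and its support generates $\Z^d$.
\end{itemize}
Write $|x|=\sqrt{x\cdot Q^{-1}x}$ and $\widetilde\mu(j)=\sum_{i>j}\mu(i)$, and put
\[
\phi(t)=\sum_{j\ge0}\widetilde\mu(j)\bigl(1-(1-t)^j\bigr),\quad
\Theta(w)=\int_0^w\frac{ds}{\sqrt{\phi(e^{-s})}},\quad
I(\mu)=\int_1^\infty\Bigl(\frac{\Theta'(w)}{\Theta(w)}\Bigr)^2dw .
\]

\begin{theorem}\label{MT1}
Let $\theta$ have finite range.
\begin{enumerate}
\item If $I(\mu)=\infty$, both limits in \eqref{hm} exist for every finite $K$ and $a\in K$.
\item If $I(\mu)<\infty$, then for every unit vector $\omega_0$ and every $\epsilon>0$ there is a set $K=\{0,z\}$ such that
$\PP(\Snake_x(\tau_K)=0\mid\Snake_x\text{ visits }K)$
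is eventually at most $\epsilon$ when $x\to\infty$ with $x/|x|\to\omega_0$, and eventually at least $1-\epsilon$ when $x/|x|\to-\omega_0$. The same is true for $\xi_K$.
\end{enumerate}
\end{theorem}

The test involves neither $d$ nor $\theta$. It takes the following concrete form.

\begin{corollary}\label{cor}
Let $\theta$ have finite range. If $\sum_{i\geq1} i\,e^{c\sqrt{\log i}}\mu(i)<\infty$ for some $c>0$, the limits \eqref{hm} exist for all $K$. If $\mu(i)\asymp i^{-2}\exp(-(\log i)^\zeta)$ with $0<\zeta<1$, they exist for all $K$ if and only if $\zeta\ge1/2$.
\end{corollary}

We also determine what replaces \eqref{zhu}. Consider the condition
\begin{equation}\label{T}\tag{T}
d\ge5\quad\text{and}\quad\sum_i i^{d/(d-2)}\mu(i)<\infty,
\end{equation}
and let $U$ be the positive solution of
\begin{equation}\label{ode}
U''+\frac{d-1}{r}U'=2U\phi(U)\quad(r>1),\qquad U(1)=1,\quad U(\infty)=0 .
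\end{equation}

\begin{theorem}\label{MT2}
Let $\theta$ have finite range, and let $K$ be finite and nonempty. If \eqref{T} holds, then \eqref{zhu} holds. If \eqref{T} fails, then
\[
\PP(\Snake_x\text{ visits }K)\sim U(\varrho(x))\qquad(x\to\infty),
\]
where $\varrho(x)\sim|x|$ is the explicit function defined in Section \ref{s-chart}, which does not depend on $K$.
\end{theorem}

\begin{theorem}\label{MT3}
Suppose that $\mu$ has a finite moment of order $\alpha\in(1,2]$ and that $\theta$ has a finite moment of some order larger than $\max\{2/(\alpha-1),\,d-2\}$. Then the limits \eqref{hm} exist for all $K$, and the conclusion of Theorem \ref{MT2} holds with $\varrho(x)=|x|$.
\end{theorem}

A few remarks are in order. First, the case $\alpha=2$ of Theorem \ref{MT3} contains Zhu's theorem. In dimensions $2,3,4$ it needs only $2+\epsilon$ moments of $\theta$. Some tail condition is unavoidable, since $\Snake_x$ visits $0$ with probability at least $(1-\mu(0))\theta(-x)$. This bound shows that the exponent $d-2$ cannot be lowered when $d\geq5$.

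Second, when \eqref{T} fails the asymptotics do not depend on $K$. So a branching random walk conditioned to visit $K$ covers $K$ with probability tending to one. When $I(\mu)<\infty$, the order of the visits nevertheless remembers the starting direction.

Third, two questions are not settled here. For offspring laws with no moment of order larger than one, we treat only jumps of finite range. When $I(\mu)<\infty$, we do not prove that there is a limit along each fixed direction.

We now describe earlier work. For finite variance, the visiting probability was found by Le Gall and Lin \cite{LL15} for $d\le3$ and by Zhu \cite{Z17} for $d=4$, under stronger assumptions on $\theta$. For $d=4$ and finite range, \cite{Z17} also proves that the limits \eqref{hm} exist. Bai, Delmas and Hu \cite{BDH} give a rate in \eqref{zhu}, and Chen and Lin \cite{CL} study the number of visits. The closest result with infinite variance is due to Aurillard \cite{A26}. He extends Zhu's theorem to laws attracted to an $\alpha$-stable law, when $d>2\alpha/(\alpha-1)$ or, under a summability condition, when equality holds. These cases fall under \eqref{T}, which is the easy part of this paper and is included for completeness. To our knowledge, \eqref{hm} had not been proved for any offspring law when $d=2,3$, or for any law of infinite variance outside \eqref{T}, and its possible failure had not been observed.

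Several ideas are borrowed. The description of the visiting points by a killed random walk is Zhu's. Comparison principles for the nonlinear difference equation appear in \cite{LZ11,Z16}, and radial semilinear equations govern the hitting probabilities of super-Brownian motion \cite{DIP}. For a Schr\"odinger operator with a given radial potential, Nakai \cite{N74} and Murata \cite{M86} decided whether the Martin boundary is a point or a sphere, and our separation of variables comes from that theory. The coordinates of Section \ref{s-chart} are a WKB construction based on the exponential tilting of \cite{NS66}. We also use a discrete form of Kato's inequality \cite{K72}.

\section{Preliminaries}
We give $\R^d$ the inner product associated with $|\cdot|$, so that the covariance of $\theta$ is the identity. Gradients, the Laplacian $\Delta$, the balls $\Ball(x,r)$ and the unit sphere refer to this structure. Put $PF(x)=\sum_y\theta(y)F(x+y)$. Being centered, the random walk is irreducible. We write $F\preceq G$ or $F=O(G)$ for a bound with a constant depending on $d,\mu,\theta$ and, except in Section \ref{s-non}, on $K$. Two-sided bounds are written $F\asymp G$.

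\subsection{The function $\phi$.}
It is increasing, concave and smooth on $(0,1]$, with $\phi(0)=0$ and $\phi(1)=\mu(0)\in(0,1)$. Hence $t\phi'(t)\le\phi(t)$ and $\phi(t)\succeq t$. Also
\begin{equation}\label{phi}
\phi(t)\asymp\sum_j\widetilde\mu(j)\min(1,jt).
\end{equation}
For $j\geq1$, the integral $\int_1^\infty r\min(1,jr^{2-d})\,dr$ is infinite if $d\le4$ and is of order $j^{2/(d-2)}$ if $d\ge5$. Therefore
\begin{equation}\label{T2}
\eqref{T}\iff\int_1^\infty r\,\phi(r^{2-d})\,dr<\infty .
\end{equation}
The function $f(t)=1-\sum_i\mu(i)(1-t)^i=t(1-\phi(t))$ is increasing and concave. Define an increasing function $\beta$ on $[0,1-\mu(0)]$ by $\beta(f(t))=\phi(t)/(1-\phi(t))$. Then $f^{-1}(t)=t(1+\beta(t))$, so by concavity of $\phi$,
\begin{equation}\label{beta}
\beta\asymp\phi,\qquad \beta(t)=\frac{\phi(t)}{1-\phi(t)}+O\bigl(t\phi'(t)\phi(t)\bigr).
\end{equation}

\subsection{Equations for the visiting probabilities.}
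Let $u(x)=u_K(x)$ be the probability that $\Snake_x$ visits $K$. It is positive, and it tends to $0$ at infinity because the tree is finite. Off $K$ we have $u=f(Pu)$. Let $v^\tau_a(x)$ and $v^\xi_a(x)$ be the probabilities that $\Snake_x$ visits $K$ and that $\Snake_x(\tau_K)=a$, respectively $\Snake_x(\xi_K)=a$. The subtree of each child of the root visits $K$ with probability $Pu(x)$. Put $\kappa=\phi(Pu)$. Summing over the rank of the first, or the last, child whose subtree visits $K$ gives, as in \cite[Section 5]{Z16},
\begin{equation}\label{rec}
v^\tau_a=(1-\kappa)\one_{K^c}Pv^\tau_a+\one_{\{a\}},\qquad
v^\xi_a=(1-\kappa)Pv^\xi_a+(1-f(Pu(a)))\one_{\{a\}} .
\end{equation}
Let $v$ denote either of these functions. Then $0\le v\le u$ and
\begin{gather}
(P-1)u=\beta(u)u,\qquad (P-1)v=\beta(u)v\qquad\text{off }K,\label{eq}\\
(P-1)v\ge\beta(f(Pu))\,v\qquad\text{off }\{a\}.\label{ineq}
\end{gather}

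\subsection{Random walk estimates.}
Let $(S_t)$ be the continuous-time walk with generator $P-1$. The numbers of jumps of each type are independent Poisson variables, which gives the standard bounds
\begin{equation}\label{rw}
\PP_x(S_t=z)\preceq t^{-d/2},\qquad
\|\PP_x(S_t\in\cdot)-\PP_{x'}(S_t\in\cdot)\|_{TV}\preceq|x-x'|\,t^{-1/2}.
\end{equation}
Given $x$ and $\ell\geq1$, let $T$ be the minimum of $\ell^2$ and the exit time from $\Ball(x,\ell)$. By Doob's inequality,
\begin{equation}\label{doob}
\PP_{x'}(T\le t)\preceq t/\ell^2\quad(|x'-x|\le\ell/2),\qquad \E_xT\succeq\ell^2 .
\end{equation}
Finally, if $d\ge5$ and $\theta$ has a finite moment of order $d-2$, then $g(x,y)\sim c|x-y|^{2-d}$ as $|x-y|\to\infty$, with $c>0$ \cite[Theorem 2]{U98}.

\section{The case of positive branching capacity.}\label{s-cap}
Let $(S^-_n)$ be the discrete-time walk from $a\in K$ with jump law $\theta(-\cdot)$. Zhu's escape probabilities are
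\begin{align*}
\EsC_K(a)&=\E\prod_{n\ge1}(1-\kappa(S^-_n))\one_{K^c}(S^-_n),\\
\Esc_K(a)&=(1-f(Pu(a)))\,\E\prod_{n\ge1}(1-\kappa(S^-_n)).
\end{align*}

\begin{prop}\label{cap}
Assume \eqref{T} and that $\theta$ has a finite moment of order $d-2$. Then $v^\tau_a(x)/g(x,0)\to\EsC_K(a)$ and $v^\xi_a(x)/g(x,0)\to\Esc_K(a)>0$. Thus \eqref{zhu} holds with $\BCap(K)=\sum_a\EsC_K(a)=\sum_a\Esc_K(a)$, and the limits \eqref{hm} exist.
\end{prop}
\begin{proof}
Both equations in \eqref{rec} read $v=(1-\mathbf k)Pv+c\one_{\{a\}}$, where $\mathbf k=\kappa$ off $K$. Since $P^nv\to0$, iteration gives
\[
v(x)=c\,g(x,a)-\sum_yg(x,y)\,\mathbf k(y)Pv(y).
\]
Expanding $v$ as a sum over paths shows that $\mathbf k(y)Pv(y)/c$ is the probability that $S^-$, killed with probability $\mathbf k$ at each time $n\geq1$, dies at $y$. For large $y$ we have $Pu(y)\preceq u(y)\preceq|y|^{2-d}$, so $\mathbf k(y)Pv(y)\preceq|y|^{2-d}\phi(|y|^{2-d})$.

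Divide the displayed formula by $g(x,0)$. The terms with $|y-x|<|x|/2$ contribute $O(|x|^2\phi(|x|^{2-d}))$, which tends to $0$ by \eqref{T2} and monotonicity. Dominated convergence applies to the other terms. The limit is $c$ times the probability that $S^-$ never dies, as claimed. Finally $\sum_yg(y,a)\kappa(y)<\infty$ by \eqref{T2}, and $\kappa\le\mu(0)<1$, so $\Esc_K(a)>0$.
\end{proof}

\section{The radial profile.}\label{s-ode}
The constants $0$ and $1$ are a subsolution and a supersolution of the equation in \eqref{ode}. So it has a solution on $[1,N]$ with boundary values $1$ and $0$. These solutions decrease in $r$ and increase in $N$. Their limit $U$ satisfies $(r^{d-1}U')'=2r^{d-1}U\phi(U)$, which forces $U>0$, $U'<0$ and $U(\infty)=0$. Uniqueness follows from the maximum principle. Set $U=1$ on $[0,1]$, and for $r\geq1$ put
\[
w=-\log U,\qquad q=w',\qquad V=\phi(U).
\]
Then
\begin{equation}\label{ric}
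q'=q^2-\frac{d-1}{r}q-2V,\qquad
q''=\Bigl(2q-\frac{d-1}r\Bigr)q'+\frac{d-1}{r^2}q+2|V'| .
\end{equation}

\begin{lemma}\label{L-q}
The function $q$ is nonincreasing, and
\begin{gather}
\sqrt{4V/3}\le q\le\sqrt{2V}+(d-1)/r,\qquad q\succeq1/r,\label{q1}\\
r^{-2}+U\phi'(U)\preceq|q'|\preceq q^2,\qquad|q''|\preceq q|q'|.\label{q2}
\end{gather}
\end{lemma}
\begin{proof}
If $q'>0$ at some point, it stays positive by the second identity in \eqref{ric}. The first then gives $q'\ge q^2/2$ for large $r$, and $q$ would blow up. So $q'\le0$, which also gives the upper bound on $q$. From $U''\ge2U\phi(U)$ and concavity we get $U'^2\ge4\int_0^Ut\phi(t)\,dt\ge\frac43U^2V$.

If $d\ge3$, then $r^{d-1}|U'|$ decreases, so $U\le r|U'|/(d-2)$, that is, $q\ge(d-2)/r$. If $d=2$, the function $z=r^2V$ satisfies $rz'/z\ge2-rq\ge1-\sqrt{2z}$, so it is bounded below. This proves \eqref{q1}, and $|q'|\preceq q^2$ follows from \eqref{ric}.

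We can therefore fix $c_0\le1/4$ such that
\[
\ell(r)=c_0/q(r)
\]
is $\frac18$-Lipschitz and at most $r/8$. Then $r$, $q$ and $U$ change by bounded factors when $r$ moves by at most $4\ell(r)$. By \eqref{ric},
\[
\bigl(r^{d-1}U^2|q'|\bigr)'=-r^{d-1}U^2\bigl((d-1)r^{-2}q+2|V'|\bigr).
\]
Integrating over $[r,r+\ell]$ and using concavity,
\[
|q'(r)|\succeq r^{-2}+V(r)-V(r+\ell)\succeq r^{-2}+U\phi'(U).
\]
As $|V'|=qU\phi'(U)$, the bound on $q''$ follows from \eqref{ric}.
\end{proof}

We use $w$ and $r$ interchangeably as the radial variable, and a dot denotes $\partial_w=q^{-1}\partial_r$. For a function $H(w,\omega)$, with $\omega$ on the unit sphere, \eqref{ric} gives
\begin{equation}\label{L}
(\tfrac12\Delta-V)(UH)=U(\tfrac12\Delta H-q\,\partial_rH)=\tfrac12q^2U\,\LL H,
\end{equation}
where
\[
\LL H=\ddot H-b\dot H+(rq)^{-2}\Delta_\omega H,\qquad b=1+2V/q^2\in[1,5/2],\qquad|\dot b|\preceq1 .
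\]
Set $q=q(1)$ on $[0,1]$, and define
\[
\bar q(r)=\frac1r\int_0^rq,\qquad\lambda=\frac{|q'|}{q^2}=-\frac{\dot q}{q},\qquad
\nu(w)=\int_0^\infty e^{-t}\lambda(w+t)\,dt,\qquad\gamma=q\nu+\frac{|\bar q'|}{q}.
\]
The function $\bar q$ decreases to $0$, and
\begin{equation}\label{qbar}
r|\bar q'|=\bar q-q,\qquad r^2|\bar q'|=\int_1^rs|q'(s)|\,ds .
\end{equation}
By \eqref{q2} we have $|\dot\lambda|\preceq\lambda$ and $(rq)^{-2}\preceq\lambda\preceq\nu\preceq1$. The function $\gamma$ will measure the lattice error.

\begin{lemma}\label{L-gamma}
We have $|\dot\nu|\preceq\nu$, $|\dot\gamma|\preceq\gamma$ and $\int_w^\infty\gamma\,dw\preceq\bar q$.
\end{lemma}
\begin{proof}
The first two bounds follow from $\dot\nu=\nu-\lambda$ and $\partial_r|\bar q'|=(|q'|-2|\bar q'|)/r$. Integration by parts gives
\[
\nu(w)=\int_0^\infty e^{-t}\log\frac{q(w)}{q(w+t)}\,dt .
\]
The logarithm is $O(t)$, and $y\le(1+y)(1-e^{-y})$ for $y\geq0$. Hence
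\[
q(w)\nu(w)\preceq\int_0^\infty e^{-t}(1+t)\bigl(q(w)-q(w+t)\bigr)\,dt,
\]
and so $\int_w^\infty q\nu\,dw\preceq q\le\bar q$. The second term of $\gamma$ integrates exactly to $\bar q$.
\end{proof}

\begin{lemma}\label{L-rho}
Let $M\ge1$, and let $\Gamma\ge0$ satisfy $\Gamma+|\dot\Gamma|\le M\lambda$ on $[w_1,\infty)$. There is a positive nonincreasing solution of $\ddot\rho-b\dot\rho=\Gamma\rho$ with $\rho(w_1)=1$, whose first three derivatives are $O(M^2\nu)$. It satisfies $1-\rho(\infty)\le\int_{w_1}^\infty\Gamma\,dw$, and $\rho(\infty)=0$ if this integral diverges.
\end{lemma}
\begin{proof}
Solve backwards from $N$ with $\dot\rho(N)=0$, normalize at $w_1$, and take a subsequential limit as $N\to\infty$. The limit is a positive nonincreasing solution with
\[
-\dot\rho(w)=\int_w^\infty e^{-\int_w^sb}\,\Gamma(s)\rho(s)\,ds\le M\nu(w).
\]
The higher derivatives are bounded through the equation. Integrating,
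\[
1-\rho(\infty)=\int_{w_1}^\infty\Gamma(s)\rho(s)\Bigl(\int_{w_1}^se^{-\int_w^sb}\,dw\Bigr)ds .
\]
The inner integral is at most $1$, and it is bounded below for $s\ge w_1+1$.
\end{proof}

The next lemma translates the conditions on $\mu$ into properties of $U$.

\begin{lemma}\label{L-test}
\begin{enumerate}
\item $I(\mu)<\infty$ if and only if $\int^\infty(rq)^{-2}dw<\infty$. In that case $rq\to\infty$.
\item If $I(\mu)=\infty$, then $\liminf_{r\to\infty}\bar q\cdot(rq)^N=0$ for every $N\geq1$.
\item If \eqref{T} fails, then $\int^\infty q^{-2}U\phi'(3U)\,dw=\infty$.
\item If $\sum_{i\geq1} i\,e^{c\sqrt{\log i}}\mu(i)<\infty$ for some $c>0$, then $I(\mu)=\infty$. In particular \eqref{T} implies $I(\mu)=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{q1}, $\dot r=1/q\asymp\min(r,\dot\Theta)$. The functions $\dot r/r=(rq)^{-1}$ and $\dot\Theta/\Theta$ have bounded logarithmic derivatives for $w\ge1$, so each tends to $0$ if it is square integrable. If $\dot r/r\to0$, then $\dot r\asymp\dot\Theta$ and $r\asymp\Theta$ for large $w$. Conversely, suppose $\dot\Theta/\Theta\to0$. Then
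\[
\partial_w\log(r/\Theta)\ge c\min(1,\dot\Theta/r)-\dot\Theta/\Theta
\]
is positive whenever $w$ is large and $r<c\,\Theta$. Hence $r\succeq\Theta$ and $\dot r/r\preceq\dot\Theta/\Theta$.

(2) Suppose that $\bar q\cdot(rq)^N\succeq1$. Where $\bar q\ge2q$, \eqref{qbar} gives
\[
(r^2q)^{-1}\preceq\bar q^{1/N}/r\preceq\bar q^{1/N-1}|\bar q'| .
\]
Elsewhere $q\succeq r^{-N/(N+1)}$, so $(r^2q)^{-1}\preceq r^{-1-1/(N+1)}$. Both bounds are integrable in $r$. Since $(r^2q)^{-1}dr=(rq)^{-2}dw$, part (1) gives $I(\mu)<\infty$.

(3) Suppose that the integral converges. With $\widetilde V=\phi(3U)\ge V$, this says that $\int^\infty q^{-2}|d\widetilde V|<\infty$. As $q$ decreases, $\widetilde V(r)\le q(r)^2\int_r^\infty q^{-2}|d\widetilde V|=o(q^2)$. By \eqref{q1}, $q\asymp1/r$. Therefore $\int^\infty r^2|d\widetilde V|<\infty$ and $\int^\infty rV\,dr<\infty$. Now $(\log(r^{d-1}Uq))'=-2V/q$ is integrable, so $U\asymp r^{2-d}$, and \eqref{T} follows from \eqref{T2}.

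(4) Since $\min(1,je^{-w})\preceq\exp(c\sqrt{\log j}-c\sqrt w)$ for $j\geq1$, \eqref{phi} gives $\phi(e^{-w})\preceq e^{-c\sqrt w}$. So $\log\Theta(w)\succeq\sqrt w$ for large $w$. But $I(\mu)<\infty$ would give $\log\Theta(w)=o(\sqrt w)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}, given Theorem \ref{MT1}]
The first assertion is part (4). For the second, \eqref{phi} gives $\phi(e^{-w})\asymp w^{1-\zeta}e^{-w^\zeta}$ for large $w$, so $\dot\Theta/\Theta\asymp w^{\zeta-1}$.
\end{proof}

\section{Coordinates adapted to the jumps.}\label{s-chart}
From here to the end of Section \ref{s-non}, $\theta$ has finite range. When $\mu$ has a very heavy tail, the lattice errors made by $U(|x|)$ need not be summable. We correct this by deforming the spheres.

The function
\[
L(k,\xi)=k^{-2}\Bigl(\sum_y\theta(y)e^{-k\xi\cdot y}-1\Bigr)
\]
is analytic, with $L(0,\xi)=|\xi|^2/2$. For small $|k|$ and $z\ne0$, let $n(k,z)$ be the solution $n$ near $|z|$ of
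\begin{equation}\label{eik}
L(k,z/n)=1/(2-k^2).
\end{equation}
It is smooth and $1$-homogeneous in $z$, and $n(0,z)=|z|$. Fix a large $r_0$. Put $k(r)=q(r)-(d-1)/(2r)$ for $r\ge r_0$ and $k(r)=k(r_0)$ for $r\le r_0$, and define
\[
h(r,z)=\int_0^rn(k(s),z)\,ds,\qquad X(r,\omega)=\nabla_zh(r,\omega).
\]
On the unit sphere $h(r,\cdot)/r$ is $C^2$-close to $|\cdot|$. So $h(r,\cdot)$ is the support function of a smooth strictly convex body, whose boundary point with outer normal $\omega$ is $X(r,\omega)$. These bodies increase strictly and continuously with $r$. Hence each $x\ne0$ equals $X(r,\omega)$ for a unique pair
\[
(r,\omega)=(\varrho(x),\omega(x)).
\]
Set $\varrho(0)=0$. Since $|k|\preceq q$, we have $X(r,\omega)=r\omega+O(r\bar q)$. Thus $\varrho(x)\sim|x|$ and $\omega(x)-x/|x|\to0$.

Functions of $(r,\omega)$ or $(w,\omega)$ are from now on regarded as functions of $x$ through these coordinates. For example, $U(x)$ means $U(\varrho(x))$. For large $x$ we set
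\[
\A=P-1-\beta(U).
\]
For a function $H(w,\omega)$, let $\|H\|$ be the largest absolute value of $H$ and its derivatives of order at most three. Let $[H]$ be the same maximum over those derivatives that involve $\partial_w$.

\begin{lemma}\label{L-cons}
For large $x$,
\[
\A(UH)=\tfrac12q^2U\bigl(\LL H+O(\gamma\|H\|+q[H])\bigr),
\]
where $\|H\|$ and $[H]$ are maximized over the ball around $x$ whose radius is the range of $\theta$.
\end{lemma}
\begin{proof}
We may assume $\|H\|=1$. Put $\eta=q^2(\gamma+q[H])$, so that $q|q'|+q|\bar q'|+q^3[H]\preceq\eta$. By Lemma \ref{L-q} and \eqref{qbar},
\begin{equation}\label{key}
(q[H]+1/r)(\bar q/r+|q'|)\preceq\eta .
\end{equation}
Also $|k'|\preceq|q'|$ and $|k''|\preceq q|q'|$. The quantities $r,q,|q'|,\bar q,\gamma$ change by bounded factors on the ball in the statement.

\emph{\textbf{The coordinates.}} The function $X-r\omega$ and its first three $r$-derivatives are $O(r\bar q)$, $O(q)$, $O(|q'|)$ and $O(q|q'|)$ respectively, together with all their angular derivatives. Hence the map $r\omega\mapsto X(r,\omega)$, and with it the inverse map $\Xi(x)=\varrho(x)\omega(x)$, satisfies
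\begin{equation}\label{Xi}
D\Xi=\Id+O(\bar q),\qquad D^2\Xi=O(\bar q/r+|q'|),\qquad D^3\Xi=O(\eta).
\end{equation}
In particular $D^2\varrho=O(1/r+|q'|)$ and $D^3\varrho=O(r^{-2}+\eta)$.

We have $\partial_rX=\nabla_zn(k,\omega)$. Euler's relations $\omega\cdot\nabla_zn=n$ and $D_z^2h\,\omega=0$ then give
\[
\xi:=\nabla\varrho=\omega/n(k,\omega)=\omega+O(q).
\]
Differentiating \eqref{eik} in $z$, we get
\begin{equation}\label{char}
\nabla_\xi L(k,\xi)=\mathsf a\,\partial_rX,\qquad\mathsf a:=\xi\cdot\nabla_\xi L(k,\xi)=1+O(q).
\end{equation}
Take the divergence in $x$ of both sides. On the left we obtain $\tr(D^2_\xi L(k,\xi)D^2\varrho)+O(|q'|)$. The volume density of the coordinates $(r,\omega)$ is $n\det D_z^2h$, with Hessians restricted to $\omega^\perp$. So on the right we obtain
\[
\mathsf a\,\tr\bigl((D_z^2h)^{-1}D_z^2n\bigr)+O(|q'|).
\]
Now $(D_z^2h)^{-1}=O(1/r)$, and by \eqref{qbar},
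\[
D_z^2h-rD_z^2n=O\Bigl(\int_0^r|k(s)-k(r)|\,ds\Bigr)=O(r^2|\bar q'|).
\]
Therefore
\begin{equation}\label{trace}
\tr\bigl(D^2_\xi L(k,\xi)D^2\varrho\bigr)=\mathsf a\,\frac{d-1}{r}+O(|q'|+|\bar q'|).
\end{equation}

\emph{\textbf{The case $H=1$.}} As a function of $x$, $w$ has gradient $q\xi$, Hessian $W=q'\xi\otimes\xi+qD^2\varrho=O(q/r+|q'|)$, and third derivatives $O(\eta)$. Since $|W|^2\preceq\eta$,
\begin{equation}\label{ratio}
U(x+y)/U(x)=e^{-q\xi\cdot y}\bigl(1-\tfrac12y\cdot Wy\bigr)+O(\eta).
\end{equation}
Write $m=q-k=(d-1)/(2r)$. The function $\Phi(t)=t^2L(t,\xi)$ satisfies $\Phi(k)=k^2/(2-k^2)$, $\Phi'(k)=k\mathsf a$, and $\Phi''=1+O(q)$ on $[k,q]$. So
\[
\sum_y\theta(y)e^{-q\xi\cdot y}-1=\Phi(q)=\frac{k^2}{2-k^2}+k\mathsf am+\frac{m^2}2+O(\eta).
\]
Next, $\sum_y\theta(y)e^{-q\xi\cdot y}\,y\otimes y=D^2_\xi L(q,\xi)$, which equals both $D^2_\xi L(k,\xi)+O(1/r)$ and $\Id+O(q)$. By \eqref{trace},
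\[
\sum_y\theta(y)e^{-q\xi\cdot y}\,y\cdot Wy=q'+2q\mathsf am+O(\eta).
\]
The two terms containing $\mathsf a$ combine to $-\mathsf am^2=-m^2+O(\eta)$. By \eqref{ric}, $k^2=2V+q'+m^2$. Hence
\[
\frac{PU}{U}-1=\frac{k^2}{2-k^2}-\frac{m^2+q'}2+O(\eta)=\frac V{1-V}+O(\eta)=\beta(U)+O(\eta),
\]
where the last step uses \eqref{beta} and \eqref{q2}.

\emph{\textbf{General $H$.}} Let $\mathsf H(r\omega)=H(w(r),\omega)$, so that $H=\mathsf H\circ\Xi$ as a function of $x$. For $1\le j\le3$ we have $|\partial_r^j\mathsf H|\preceq q^j[H]$ and $|D^j\mathsf H|\preceq q^j[H]+r^{-j}$. Moreover
\[
D^2\mathsf H=\partial_r^2\mathsf H\;\omega\otimes\omega+O\bigl((q[H]+1/r)/r\bigr).
\]
Apply the chain rule, using \eqref{key}, \eqref{Xi} and $(D\Xi)^T\omega=\xi=\omega+O(q)$. This gives
\[
D_xH=O(q[H]+1/r),\qquad D_x^2H=D^2\mathsf H+O(\eta),\qquad D_x^3H=O(\eta).
\]
By \eqref{ratio} and \eqref{key},
\begin{multline*}
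\sum_y\theta(y)\frac{U(x+y)}{U(x)}\bigl(H(x+y)-H(x)\bigr)\\
=-q\nabla_\xi L(q,\xi)\cdot D_xH+\tfrac12\tr\bigl(D_\xi^2L(q,\xi)D_x^2H\bigr)+O(\eta).
\end{multline*}
In the first term, replacing $L(q,\xi)$ by $L(k,\xi)$ costs $O(\eta)$, and \eqref{char} turns the result into $-q\,\partial_r\mathsf H+O(\eta)$. The second term is $\frac12\Delta\mathsf H+O(\eta)$. Together with \eqref{L} and the case $H=1$, this proves the lemma.
\end{proof}

\section{A comparison principle and proof of Theorem \ref{MT2}.}\label{s-comp}
Put
\begin{equation}\label{err}
\Err=\gamma q^2U,\qquad\varepsilon(R)=\bar q(R).
\end{equation}
Lemma \ref{L-cons} gives, for large $x$,
\begin{equation}\label{AU}
|\A U|\preceq\Err .
\end{equation}
Let $D_R=\{x\in\Z^d:\varrho(x)>R\}$. For $0<s\le1$, the \emph{layer} is the set of lattice points with $w(R)-s\le w\le w(R)$. Call $H$ \emph{$M$-regular} if $\|H\|\le M$ and $[H]\le M\nu$ at every point with $w\ge w(R)-s$.

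\begin{prop}\label{comp}
There are constants $R_0,C$ with the following property. Let $R\ge R_0$, $\sqrt{q(R)}\le s\le1$ and $M>0$, and let $H$ be $M$-regular. Let $F:\Z^d\to\R$ tend to $0$ at infinity, and suppose that
\begin{enumerate}
\item $F\le MU$ outside $D_R$, and $F\le UH$ on the layer;
\item $\A F\ge\frac12q^2U\LL H-M\Err$ at each point of $D_R$ where $F>UH$.
\end{enumerate}
Then $F\le U\bigl(H+CMs^{-3}\varepsilon(R)\bigr)$ on $D_R$.
\end{prop}
\begin{proof}
A jump from $D_R$ lands in $D_R$ or in the layer, because $s$ is much larger than $q(R)$. Let
\[
j(w)=\int_0^\infty e^{-t/2}\gamma(w+t)\,dt,\qquad J(w)=\int_{w(R)-1}^wj .
\]
We have $\dot j=j/2-\gamma$, so $\LL J\le-j/2-\gamma$. By Lemma \ref{L-gamma}, $\gamma\preceq j$, $[J]\preceq j$ and $\|J\|\preceq\varepsilon(R)$. For large $R$, Lemma \ref{L-cons} therefore gives $\A(UJ)\le-\Err/4$ on $D_R$. It also gives $\A(UH)\le\frac12q^2U\LL H+CM\Err$ there.

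Let $G=F-UH-C_1MUJ$ with $C_1=4(C+1)$. Suppose that $G$ is positive somewhere in $D_R$. Then its maximum over the union of $D_R$ and the layer is attained at some $x\in D_R$, and $\A G(x)<0$. But $F(x)>UH(x)$, so hypothesis (2) gives $\A G(x)\ge0$. Hence $G\le0$ on $D_R$.
\end{proof}

\begin{lemma}\label{L-kato}
We have $u\asymp U$ and, for large $x$,
\begin{equation}\label{kato}
\A|u-U|\ge|\beta(u)-\beta(U)|\,u-C\Err .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq}, $\A u=(\beta(u)-\beta(U))u$ for large $x$, and this has the sign of $u-U$. Take $s=1$ and $R$ so large that $C\varepsilon(R)\le1/2$ in Proposition \ref{comp}. The choice $F=u$, $H=M$, with $M\geq1$ large, gives $u\le2MU$. The choice $F=-u$, $H=-M$, with $M\le1$ small, gives $u\ge MU/2$ on $D_R$. Finally $\A|u-U|\ge\operatorname{sgn}(u-U)\,\A(u-U)$, and \eqref{kato} follows from \eqref{AU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
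By Proposition \ref{cap} we may assume that \eqref{T} fails. Fix $A$ with $u\ge U/A$ and $|u-U|\le AU$, and fix $\epsilon\in(0,1/2)$. Let $F=|u-U|-\epsilon U$.

Suppose that $F(x)>0$ and $x$ is large. Since $f^{-1}$ is convex and vanishes at $0$, the number $f^{-1}(u)$ differs from $t=f^{-1}(U)\in[U,4U/3]$ by at least $\epsilon t$. By concavity of $\phi$,
\[
|\beta(u)-\beta(U)|\ge\epsilon t\,\phi'((1+\epsilon)t)\ge\epsilon U\phi'(2U).
\]
Let $\Gamma=\epsilon A^{-2}q^{-2}(\phi(3U)-\phi(2U))$. Then $\Gamma+|\dot\Gamma|\preceq\lambda$ by \eqref{q2}, and $\int^\infty\Gamma\,dw=\infty$ by Lemma \ref{L-test}(3). Take $\rho$ from Lemma \ref{L-rho} with $w_1=w(R)-s$, and put $H=2A\rho$. For a small $s$ that does not depend on $R$, we have $H\ge A$ on the layer. Where $F>0$,
\[
\tfrac12q^2U\LL H\le\epsilon A^{-1}U^2\phi'(2U)\le|\beta(u)-\beta(U)|\,u .
\]
By \eqref{kato} and \eqref{AU}, Proposition \ref{comp} applies with $M$ independent of $R$. Since $\rho(\infty)=0$,
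\[
\limsup_{x\to\infty}|u/U-1|\le\epsilon+CMs^{-3}\varepsilon(R).
\]
Let $R\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Convergence of the visiting points.}\label{s-conv}
We prove Theorem \ref{MT1}(1). By Proposition \ref{cap} we may assume that \eqref{T} fails, so that $u\sim U$. Let $v$ be $v_a^\tau$ or $v_a^\xi$. We must show that the bounded function $v/U$ converges at infinity.

\begin{lemma}\label{L-hol}
As $x\to\infty$, uniformly in $x'\in\Z^d$,
\[
\Bigl|\frac vU(x)-\frac vU(x')\Bigr|\preceq\bigl(q(x)|x-x'|\bigr)^{2/3}+o(1).
\]
\end{lemma}
\begin{proof}
Write $\ell=\ell(x)$. We may assume $0<|x-x'|\le\ell/2$. Let $\tilde v=v\one_{\Ball(x,2\ell)}$, so that $\tilde v\preceq U(x)$. On $\Ball(x,\ell)$, \eqref{eq} gives
\begin{equation}\label{loc}
|(P-1)\tilde v|\preceq\ell^{-2}U(x).
\end{equation}
Dynkin's formula at time $t\wedge T$ and \eqref{doob} yield, for $t\le\ell^2$,
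\[
v(x')=\E_{x'}\tilde v(S_t)+O(U(x)\,t/\ell^2),
\]
and likewise at $x$. By \eqref{rw}, $|v(x)-v(x')|\preceq U(x)(t/\ell^2+|x-x'|/\sqrt t)$. Take $t=|x-x'|^{2/3}\ell^{4/3}$, and note that $U(x')/U(x)=1+O(|x-x'|/\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}(1)]
Fix $\eta\in(0,1)$, let $R$ be large, and put $m=\lceil(Rq(R)/\eta)^2\rceil$. Let $Y^*(\omega)$ be the value of $v/U$ at a lattice point nearest to $X(R,\omega)$. Let $Y(\omega)$ be the average of $Y^*(\omega')$ under the probability density on the sphere proportional to $(1+\omega\cdot\omega')^m$. Under this density the mean of $|\omega-\omega'|^2$ is $2(d-1)/(m+d-1)$. So Lemma \ref{L-hol} shows that, for $s\le\eta$ and large $R$,
\[
|v/U-Y|\preceq\eta^{2/3}\qquad\text{on the layer}.
\]

The function $Y$ is a polynomial of degree at most $m$. Thus $Y=\sum_{i=0}^mY_i$, where $\Delta_\omega Y_i=-i(i+d-2)Y_i$. Each $Y_i$ is $O(1)$ in $L^2$, so $\|Y_i\|_{C^3}\preceq m^{d+3}$ by the Sobolev inequality. Let $\rho_i$ be given by Lemma \ref{L-rho} for $\Gamma=i(i+d-2)(rq)^{-2}$ and $w_1=w(R)-s$, and put
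\[
H=\sum_{i=0}^m\rho_i(w)Y_i(\omega).
\]
Then $\LL H=0$, and $H$ is $M$-regular with $M=Cm^{d+8}\geq1$. Choose $s=\eta/M$, so that $|H-Y|\preceq\eta$ on the layer. For fixed $\eta$, both $Ms^{-3}$ and $s^{-2}$ are bounded by a constant times a fixed power of $Rq(R)$. By Lemma \ref{L-test}(2) we can let $R\to\infty$ along a sequence on which
\begin{equation}\label{good}
Ms^{-3}\varepsilon(R)\to0\quad\text{and}\quad s\ge\sqrt{q(R)} .
\end{equation}

For a suitable $C_2$, the two functions
\[
F_\pm=|u-U|\pm v-C_2\eta^{2/3}U
\]
satisfy $F_\pm\le\pm UH$ on the layer when $R$ is large. By \eqref{eq}, $\A v=(\beta(u)-\beta(U))v$. Hence \eqref{kato} and \eqref{AU} give
\[
\A F_\pm\ge|\beta(u)-\beta(U)|(u-v)-C\Err\ge-C\Err .
\]
Proposition \ref{comp} and \eqref{good} now show that $|v/U-H|\preceq\eta^{2/3}$ on $D_R$, for large $R$ in the sequence.

Since $I(\mu)=\infty$, Lemmas \ref{L-test}(1) and \ref{L-rho} give $\rho_i(\infty)=0$ for $i\ge1$. So $H$ tends to the constant $Y_0$ at infinity, and
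\[
\limsup_{x\to\infty}v/U-\liminf_{x\to\infty}v/U\preceq\eta^{2/3}.
\]
As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Dependence on the starting direction.}\label{s-non}
We prove Theorem \ref{MT1}(2). Assume $I(\mu)<\infty$. By Lemma \ref{L-test}, \eqref{T} fails and $rq\to\infty$. So $u_0:=u_{\{0\}}\sim U$, and $\beta(U)\asymp q^2$ by \eqref{q1} and \eqref{beta}. Fix $A$ with $u_0\le AU$.

Let $\mathsf b(r)=\beta(U(r))^{1/2}$. If $R(\mathsf b(R/4)-\mathsf b(R/2))$ were bounded for large $R$, summing over $R,2R,4R,\dots$ would give $\mathsf b(r)\preceq1/r$, which is false. Hence there is a sequence of radii $R\to\infty$ along which
\begin{equation}\label{gap}
\beta(U(R/4))-\beta(U(R/2))\ge A_R\,q(R/2)/R,\qquad A_R\to\infty .
\end{equation}
Take a large $R$ in this sequence, a lattice point $z$ nearest to $R\omega_0$, and $K=\{0,z\}$. Let $v$ be $v_0^\tau$ or $v_0^\xi$, so that $v\le u_0$. No constant below depends on $R$ or $z$.

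\emph{\textbf{Extra killing near $z$.}} Since $u_K\ge u_0$, \eqref{ineq} gives
\begin{equation}\label{n1}
\A v\ge-|\beta(u_0)-\beta(U)|\,u_0\qquad\text{on }D_R .
\end{equation}
Let $\mathcal C=\{x\in D_R:\varrho(x)\le1.1R,\ |\omega(x)-\omega_0|\le1/20\}$. For $x\in\mathcal C$ we have $\varrho(x-z)\le R/5$, so
\[
f(Pu_K(x))\ge f(Pu_0(x-z))\succeq U(R/5).
\]
As $rq\to\infty$, the ratio $U(R/5)/U(R/4)$ tends to infinity, and so $f(Pu_K)\ge U(R/4)$ on $\mathcal C$. By \eqref{ineq} and \eqref{gap},
\begin{equation}\label{n2}
\A v\ge A_R\,q(R/2)\,v/R\qquad\text{on }\mathcal C .
\end{equation}

\emph{\textbf{The barrier.}} Let $\chi=\chi_0(\varrho/R)$, where $\chi_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[1.05,\infty)$. Then $[\chi]\preceq1/(Rq)$, so by Lemma \ref{L-cons},
\begin{equation}\label{n3}
\A(U\chi)\le Cq(R/2)U/R+C\Err\ \text{ on }D_R,\qquad\A(U\chi)=0\ \text{ on }D_{1.1R}.
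\end{equation}
Take $s=1$. Let $\rho$ be given by Lemma \ref{L-rho} for $\Gamma=(d-1)(rq)^{-2}$ and $w_1=w(R)-1$, and put
\[
H=800A\bigl(1-\rho(w)\,\omega\cdot\omega_0\bigr),\qquad F=v+|u_0-U|-AU\chi-2\epsilon'U,
\]
where $\epsilon'=\epsilon/8$ and we assume $\epsilon<1$. Then $H$ is $C$-regular, $\LL H=0$, $H\ge0$, and $H\ge A$ when $|\omega-\omega_0|\ge1/20$. For large $R$ we have $|u_0-U|\le\epsilon'U$ on $D_R$ and on the layer. In particular $F\le0$ on the layer.

Suppose that $F>UH$ at $x\in D_R$. Then $v>UH+\epsilon'U$ at $x$. As $v\le AU$, this forces $|\omega(x)-\omega_0|<1/20$. If $\varrho(x)>1.1R$, then $\A F\ge-C\Err$ by \eqref{n1}, \eqref{n3}, \eqref{kato} and \eqref{AU}. Otherwise $x\in\mathcal C$, and using \eqref{n2} in place of \eqref{n1} we get
\[
\A F\ge(\epsilon'A_R-CA)\,q(R/2)U/R-C\Err\ge-C\Err
\]
for large $R$. Proposition \ref{comp} gives $v/U\le H+A\chi+2\epsilon'+C\varepsilon(R)$ on $D_R$.

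\emph{\textbf{Conclusion.}} Let $x\to\infty$ with $x/|x|\to\omega_0$. Then $H$ tends to
\[
800A(1-\rho(\infty))\preceq\int_{w(R)-1}^\infty(rq)^{-2}\,dw,
\]
which is small for large $R$ by Lemma \ref{L-test}(1). Since $u_K\ge u_0\sim U$, we obtain $\limsup v/u_K\le\epsilon/2$.

The same argument, with the same $R$, applies to $-\omega_0$ and the set $\{0,-z\}=K-z$. After translation by $z$, it shows that when $x/|x|\to-\omega_0$, the conditional probability that the first (or last) visit to $K$ is at $z$ is eventually at most $\epsilon$. This proves Theorem \ref{MT1}(2). \qed

\section{Proof of Theorem \ref{MT3}.}
Under \eqref{T}, Proposition \ref{cap} applies, so assume that \eqref{T} fails. Choose $p>\max\{2/(\alpha-1),d-2\}$ and $\delta\in(0,1]$ such that $\theta$ has a finite moment of order $p+2\delta$. By \eqref{phi}, $\phi(t)\preceq t^{\alpha-1}$. So $cr^{-p}$ is a subsolution of \eqref{ode} for small $c$, and $U\succeq r^{-p}$. On the other hand $q^2\succeq V\succeq U$, which gives $U\preceq r^{-2}$. Consequently, for $r\ge2$,
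\begin{equation}\label{mom}
\sum_y\theta(y)\frac{|y|^{2\delta}}{U(|y|)}<\infty,\qquad U\preceq r^{-2},\qquad q\le\bar q\preceq\frac{\log r}{r}.
\end{equation}

We now use polar coordinates, so $X(r,\omega)=r\omega$ and $\varrho(x)=|x|$. In place of \eqref{err} we put
\[
\Err=q^{2+\delta}U+\NN,\qquad\NN(x)=\sum_{y:\,|x+y|\le\ell(x)}\theta(y)U(x+y),\qquad\varepsilon(R)=R^{-\delta/2}.
\]
Finite range entered the proofs of Lemma \ref{L-kato}, Theorem \ref{MT2} and Theorem \ref{MT1}(1) only through \eqref{AU}, Proposition \ref{comp}, Lemma \ref{L-hol} and \eqref{good}. Here $I(\mu)=\infty$ by Lemma \ref{L-test}(4), and \eqref{good} holds because $Rq(R)\preceq\log R$. It remains to prove the other three statements in the present setting. Below $x$ is large, $r=|x|$ and $\ell=\ell(r)$.

\emph{\textbf{Long jumps.}} We claim that, for $0<s\le1$,
\begin{equation}\label{long}
\sum_{|y|>s\ell}\theta(y)U(x+y)\preceq s^{-3}\Err(x).
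\end{equation}
Jumps with $s\ell<|y|\le\ell$ contribute $O(U(x)(s\ell)^{-2-\delta})$. Jumps with $|x+y|\le\ell$ contribute $\NN(x)$. For the others, $|y|>\ell$ and $|x+y|>\ell$, and then
\[
U(x+y)\le U(r-\ell)\,U(\ell)/U(|y|).
\]
This is clear if $|x+y|\ge r-\ell$. Otherwise it follows from the concavity of $w(r)$, because $(r-\ell)-|x+y|\le|y|-\ell$. By \eqref{mom}, these jumps contribute $O(U(x)\ell^{-2-2\delta})$, and \eqref{long} follows.

Next let $T$ be as in \eqref{doob}. For $z\in\Ball(x,\ell)$, the jumps counted in $\NN(z)$ have $|y|\ge r-2\ell$. By \eqref{mom} their total mass is $O(U(x)q^{2\delta})$. By \eqref{rw} and $U\preceq r^{-2}$, we have $\E_{x'}U(S_t+y)\preceq\log(2+t)/(1+t)$ uniformly in $x'$ and $y$. Hence, for $x'\in\Ball(x,\ell)$,
\begin{equation}\label{occ}
\E_{x'}\int_0^T\NN(S_t)\,dt\preceq U(x)q^{2\delta}\log^2\ell=o\bigl(U(x)q^\delta\bigr).
\end{equation}

\emph{\textbf{Proof of Lemma \ref{L-hol}.}} By \eqref{long}, the right side of \eqref{loc} acquires the extra term $\NN$. By \eqref{occ}, this adds only $o(U(x))$ to the estimates that follow it.

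\emph{\textbf{Proof of \eqref{AU}.}} Suppose that $\|H\|\le M$ on $\{w\ge w(x)-s\}$, a set that contains $\Ball(x,s\ell)$, and that $|H|\le M$ everywhere. On that ball $|D^j(UH)|\preceq Mq^jU(x)$ for $j\le3$. The remainder in the second-order Taylor formula for $UH$ at $x+y$ is therefore $O(MU(x)(q|y|)^{2+\delta})$ if $|y|\le s\ell$. If $|y|>s\ell$, it is at most
\[
MU(x+y)+O\bigl(Ms^{-3}U(x)(q|y|)^{2+\delta}\bigr).
\]
Sum over $y$, and use \eqref{long}, \eqref{L} and $\beta(U)=V+O(q^4)$. We get
\begin{equation}\label{cons2}
\A(UH)=\tfrac12q^2U\LL H+O(Ms^{-3}\Err).
\end{equation}
The case $H=1$ is \eqref{AU}.

\emph{\textbf{Proof of Proposition \ref{comp}.}} Extend $H$ by $0$ to $\{w<w(R)-s\}$, and let $G=(F-UH)^+\one_{D_R}$. Where $G=0$ we have $\A G\ge0$. Let $G(x)>0$. Then $G\ge F-UH$ on $D_R$ and on the layer, with equality at $x$. The remaining points are at distance more than $s\ell$ from $x$, and at those points $G\ge F-UH-MU$. By hypothesis (2), \eqref{long} and \eqref{cons2}, $\A G(x)\ge-C_3Ms^{-3}\Err(x)$. So $G_1=G/(C_3Ms^{-3})$ satisfies $\A G_1\ge-\Err$ at all large points.

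Let $J(w)=\int_{w(R)-1}^wq^\delta\,dw$, extended by $0$ to $\{w<w(R)-1\}$. Then $\LL J\le-q^\delta$, and $\|J\|\preceq\varepsilon(R)$ on $\{w>w(R)-1\}$ by \eqref{mom}. For large $R$, \eqref{cons2} shows that $Z=G_1-4UJ$ satisfies
\[
\A Z\ge\tfrac12q^{2+\delta}U-\tfrac32\NN\qquad\text{on }\{w\ge w(R)-1/2\}.
\]
Suppose that $Z$ has a positive maximum, at a point $x$. Then $x\in D_R$, and the last inequality holds on $\Ball(x,\ell)$. Put $e_t=\exp(-\int_0^t\beta(U(S_{t'}))\,dt')$, so that $1\preceq e_t\le1$ for $t\le T$. The Feynman--Kac formula, \eqref{doob} and \eqref{occ} give
\[
0\ge\E_x[e_TZ(S_T)]-Z(x)=\E_x\int_0^Te_t\,\A Z(S_t)\,dt\ge(c-o(1))\,U(x)q^\delta ,
\]
which is impossible for large $R$. Hence $G_1\le4UJ\preceq\varepsilon(R)U$. This is the conclusion of Proposition \ref{comp}, and Theorem \ref{MT3} follows. \qed

\end{document}
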